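\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,array,enumitem,tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}

\title{Rotational Dimension and Landau's Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Every recurrent stochastic matrix describes how some rotation of the circle moves mass between the cells of a partition into finite unions of arcs. Cohen (1981) conjectured that $n-1$ arcs per cell suffice for $n$ states. Alpern (1983) refuted this and placed the required number $b(n)$ between $\exp(\alpha\sqrt n)$ and $\exp(\beta n)$. We close the gap by proving that $g(n-1)\leq b(n)\leq g(n-1)+3n^{11}$, where Landau's function $g(n)$ is the largest order of a permutation of $n$ objects. Hence $b(n)\sim g(n)$ and $\log b(n)\sim\sqrt{n\log n}$. For large $n$, the equality $b(n)=g(n-1)$ holds if and only if $g(n-3)<g(n-1)$. The error is therefore zero infinitely often, and we show that it is at least $n^{1/4}$ infinitely often. The worst case is attained by strictly positive matrices, and Cohen's bound fails for every $n\geq4$.
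\end{abstract}

\begin{quote}
\small
\noindent\textbf{Keywords:} stochastic matrix, rotational representation, rotational dimension, cycle decomposition, joint law, Landau's function.
\end{quote}

\newpage
\section{Introduction}\label{sec:intro}

Cohen's \citeyearpar{cohen1981} geometric construction obtains a stochastic matrix from a deterministic motion. The circle is divided into $n$ cells, each a finite union of arcs, and $p_{ij}$ is the fraction of cell $i$ that a fixed rotation carries into cell $j$. Cohen proved that every irreducible $2\times2$ matrix arises in this way, and he conjectured that every irreducible $n\times n$ matrix does, with at most $n-1$ arcs per cell. Later work treated the two parts of the conjecture separately. Existence was proved by \citet{alpern1983}, who decomposed the stationary flow into cycles. His method was carried to continuous time by \citet{kalpazidou1994} and to other measure-preserving maps by \citet{alpernPrasad2008}. The number of arcs remained undetermined. Writing $b(n)$ for the least number per cell that suffices for all recurrent matrices, Alpern showed that
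\begin{equation}\label{eq:alpern}
 \exp(\alpha\sqrt n)\leq b(n)\leq\exp(\beta n)
\end{equation}
for positive constants $\alpha,\beta$ and large $n$. \citet{haigh1985} proved that $b(3)=2$ and that $b$ is nondecreasing. \citet{kalpazidou1995} named the corresponding number for a single matrix its \emph{rotational dimension} and related it, for certain matrices, to the circuits of the transition graph. We know of no improvement on the exponential upper bound in \eqref{eq:alpern}.

This paper determines $b(n)$ asymptotically. Let $g(n)$ be Landau's function, the largest order of a permutation of $n$ objects. We prove that
\[
 g(n-1)\leq b(n)\leq g(n-1)+3n^{11}.
\]
Since $g$ grows faster than every polynomial, the ratio of the two bounds tends to one. The lower bound is Alpern's argument applied to the best permutation. The upper bound is new. It says that, apart from a polynomial error, no stochastic matrix needs more arcs than the worst permutation matrix.

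A chain with two cycles, of lengths two and three, shows where the saving comes from. If the cycles are disjoint, the order of a periodic rotation representing the chain must be a multiple of six. If they share a state and carry comparable flows, an orbit can switch between them, and every large order will do. If they share a state but one flow is extremely small, the length of the heavy cycle must divide the order. The light cycle can then be inserted into a few orbits and imposes no divisibility condition of its own. Alpern's construction uses an order divisible by every cycle length. We show that the divisibility conditions that matter can be charged to disjoint sets of states, as they can for a permutation.

To do so, we collect the cycles into \emph{cores}, which are connected families of relatively heavy cycles, and attach every remaining cycle to a core as a \emph{satellite}. Different cores have no state in common. Figure~\ref{fig:array} shows the resulting partition, with the circle cut into $N$ equal pieces that are stacked as rows. Each core receives a vertical band. Outside a short window of rows, all points of the band follow one walk. The satellites and all rounding corrections are placed inside the window, where they cost only polynomially many arcs.

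\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\footnotesize,align=center}]
  \fill[gray!20] (0,0) rectangle (7.5,0.9);
  \draw[thick] (0,0) rectangle (7.5,3.8);
  \draw[thick] (3.5,0)--(3.5,3.8) (5.9,0)--(5.9,3.8);
  \draw (0,0.9)--(7.5,0.9);
  \foreach \x in {0.8,1.9,2.9,4.3,5.3,6.4,7.1} \draw (\x,0)--(\x,0.9);
  \node at (1.75,2.35) {core 1};
  \node at (4.7,2.35) {core 2};
  \node at (6.7,2.35) {core 3};
  \draw[->] (-0.4,3.8)--(-0.4,0) node[midway,left] {$N$ rows};
  \node[right] at (7.6,2.35) {one walk\\per band};
  \node[right] at (7.6,0.45) {satellites and\\corrections};
\end{tikzpicture}
\caption{The construction in outline. Rotation by $1/N$ moves each row to the next and the last row to the first.}
\label{fig:array}
\end{figure}

Two further results describe the error term. First, for large $n$ it vanishes exactly when $g(n-3)<g(n-1)$. This gives the value of $b(n)$ for infinitely many $n$. The reason is geometric: two slowly moving states can occupy neighboring bands, whereas three bands in a line cannot be pairwise adjacent. Second, when $g$ is constant on a slightly longer stretch, the error is at least $n^{1/4}$. An error of polynomial size is thus unavoidable.

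Section~\ref{sec:setup} defines rotational dimension, states the main theorem, and reduces its upper bound to a problem about closed walks. Section~\ref{sec:cores} solves that problem by means of cores and satellites. Section~\ref{sec:lower} gives the lower bound and shows that Cohen's bound holds only for $n\leq3$. Section~\ref{sec:exact} treats the exact value. The longer constructions are in Appendix~\ref{app:upper}. Appendix~\ref{app:lower} proves the finer lower bounds and sets the results beside the earlier ones.

\section{Rotational Representations and Joint Laws}\label{sec:setup}

\subsection{Arcs and Rotational Dimension}

Let $\lambda$ be Lebesgue measure on the circle $\R/\Z$. An \emph{arc} is the image of a half-open interval $[a,a')$ with $0<a'-a\leq1$. Finite unions of arcs form a rotation-invariant algebra in which every nonempty set has positive measure. The least number of arcs making up such a set is its number of connected components. Throughout, $n\geq2$. A stochastic matrix $P=(p_{ij})$ on $\{1,\ldots,n\}$ is \emph{recurrent} if it has a strictly positive stationary probability vector.

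\begin{defi}[Rotational Dimension]\label{def:rot}
A \emph{rotational representation} of $P$ consists of a rotation $R$ and a partition of the circle into nonempty finite unions of arcs $S_1,\ldots,S_n$ such that
\[
 p_{ij}=\frac{\lambda(S_i\cap R^{-1}S_j)}{\lambda(S_i)}\qquad\text{for all }i,j.
\]
The \emph{rotational dimension} $r(P)$ is the least $b$ for which some representation has at most $b$ components in every cell. The supremum of $r(P)$ over recurrent $n\times n$ matrices is denoted $b(n)$.
\end{defi}

In any representation, the numbers $\pi_i=\lambda(S_i)$ form a stationary vector. The \emph{itinerary} of a point $x$ lists the cells containing $x,Rx,R^2x,\ldots$. Because nonempty cells of the algebra have positive measure, every itinerary uses only transitions with $p_{ij}>0$.

Landau's function $g(n)$ is the largest least common multiple of a family of positive integers with sum at most $n$, with $g(0)=1$. It is nondecreasing. We use the following published facts; the first is due to \citet{landau1903} and the other two to \citet{nicolas1968,nicolas1969}.
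\begin{enumerate}[label=(L\arabic*),noitemsep,leftmargin=3em]
\item The number $g(n)$ is a product of pairwise coprime prime powers with sum at most $n$, and $\log g(n)\sim\sqrt{n\log n}$.
\item The ratio $g(n+1)/g(n)$ tends to one.
\item There are arbitrarily long intervals of integers on which $g$ is constant.
\end{enumerate}

\begin{thm}[Maximal Rotational Dimension]\label{thm:main}
For every $n\geq2$,
\[
 g(n-1)\leq b(n)\leq g(n-1)+3n^{11}.
\]
Consequently $b(n)\sim g(n)$ and $\log b(n)\sim\sqrt{n\log n}$.
\end{thm}

The upper bound is proved in Section~\ref{sec:cores} and the lower bound in Section~\ref{sec:lower}. The asymptotic statements then follow from (L1) and (L2). Our lower bounds use reducible matrices, whereas Cohen asked about irreducible ones. A compactness argument, given in Appendix~\ref{app:positive}, shows that this makes no difference.

\begin{prop}[Positive Matrices]\label{prop:positive}
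For every $n\geq2$, some stochastic matrix with all entries positive has rotational dimension $b(n)$.
\end{prop}

\subsection{Closed Walks and Arrays}

Fix a recurrent $P$ and a positive stationary vector $\pi$. The joint law $m_{ij}:=\pi_ip_{ij}$ has both marginals equal to $\pi$. A \emph{closed walk} of length $|c|\geq1$ is a map $c$ from $\Z/|c|\Z$ to the states. Let $\Delta_c$ be the matrix whose $(i,j)$ entry counts the times $r$ with $c(r)=i$ and $c(r+1)=j$, and let $\nu_i(c)$ count the visits to $i$. A \emph{cycle} is a closed walk without repeated states, and a \emph{loop} is a cycle of length one.

Like \citet{alpern1983}, we begin with a cycle decomposition
\begin{equation}\label{eq:cycles}
 m=\sum_c w_c\Delta_c,\qquad w_c>0.
\end{equation}
The loop at $i$ receives weight $m_{ii}$ when this is positive. The off-diagonal part has equal row and column sums, so its support contains a cycle unless it vanishes. Subtracting the largest feasible multiple of that cycle preserves this equality and removes a positive entry. Thus \eqref{eq:cycles} can be taken to have at most $n$ loops and at most $n^2-n$ other cycles.

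\begin{defi}[Array]\label{def:array}
An \emph{array} of height $N$ is a step function $x\mapsto c_x$ from a bounded half-open interval to the closed walks of length $N$, with finitely many half-open steps. It \emph{carries} the matrix $\int\Delta_{c_x}\,dx$. Its $r$th \emph{row} is the labeling $x\mapsto c_x(r)$. The \emph{cost} of state $i$ is the number of maximal intervals labeled $i$, summed over the $N$ rows.
\end{defi}

When arrays of the same height are placed side by side, the carried matrices add, and the cost of each state is at most the sum of its costs.

\begin{lem}[Realization of an Array]\label{lem:array}
If an array of height $N$ carries $m$, then $P$ is represented by the rotation through $1/N$ and a partition in which the number of components of $S_i$ is at most the cost of $i$.
\end{lem}

\begin{proof}
The entries of $m$ sum to one and those of each $\Delta_{c_x}$ sum to $N$. The interval therefore has length $1/N$, and we take it to be $[0,1/N)$. For $0\leq r<N$, put the point $x+r/N$ in the cell indexed by $c_x(r)$. Then $\lambda(S_i\cap R^{-1}S_j)=m_{ij}$, and each maximal interval in a row is an arc.
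\end{proof}

\section{From Cycle Decompositions to Landau's Function}\label{sec:cores}

The grouping below applies to any finite family $\C$ of closed walks with positive weights $w_c$. Section~\ref{sec:exact} will need walks that are not cycles.

\begin{defi}[Cores and Satellites]\label{def:cores}
Fix a threshold $\theta\in(0,1]$ and repeat the following step until no walk remains. Choose a remaining walk $h$ of largest weight, the \emph{leader}. Call a remaining walk \emph{heavy} if its weight is at least $\theta w_h$. The \emph{core} consists of the heavy walks joined to $h$ by a chain of heavy walks in which consecutive members share a state. Let $V$ be the set of states visited by the core. The \emph{satellites} are all other remaining walks that visit $V$. The core and its satellites form a \emph{group}, which is removed. The \emph{period} of the group is the greatest common divisor of the lengths of its core walks.
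\end{defi}

Write $V_j$ and $d_j$ for the state set and period of the $j$th core. A satellite is never heavy, since it would otherwise belong to the core. After the $j$th step, no remaining walk visits $V_j$. Hence the sets $V_j$ are pairwise disjoint.

\begin{prop}[Assembly]\label{prop:assembly}
Let $Q$ and $T$ be integers such that $\C$ has at most $Q$ walks, of total length at most $T$. Put $K=2T(T+1)$, let $B\geq K$, and group $\C$ at threshold $\theta=K/B$. Suppose that $N$ is a common multiple of the periods and that
\[
 B/2\leq N\leq B\min_j d_j.
\]
Then some array of height $N$ carries $\sum_{c\in\C}w_c\Delta_c$ and gives each state $i$ a cost of at most $\varphi_iN+QTK$, where $\varphi_i$ is the maximum of $\nu_i(c)/|c|$ over all core walks.
\end{prop}

Each group is realized in its own band. An average column of the band must traverse each walk of the group a prescribed, generally fractional, number of times. Nearly all traversals of core walks can be fixed in advance and shared by every column. The remainder is a bounded vector, which we express as an average of integer vectors with the same total length. The leader absorbs the rounding errors, and Euler's theorem turns each integer vector into a closed walk. The details are in Appendix~\ref{app:assembly}.

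\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:assembly} to \eqref{eq:cycles} with $Q=n^2$, $T=n^3$, and $B=\max\{g(n-1),K\}$. The $j$th leader is a cycle in $V_j$ whose length is a multiple of $d_j$. Hence $d_j\leq|V_j|$ and $\sum_jd_j\leq n$. Let $d$ be the smallest period and $L$ the least common multiple of all periods. Setting aside one period equal to $d$ gives
\[
 L\leq d\,g(n-d)\leq dB.
\]
Let $N$ be the largest multiple of $L$ not exceeding $dB$. Then $N>dB/2$, so $N$ is admissible. Every core cycle has length at least $d$ and visits each state at most once. Therefore $\varphi_iN\leq N/d\leq B$. By Lemma~\ref{lem:array},
\[
 r(P)\leq g(n-1)+(n^5+1)\cdot2n^3(n^3+1)\leq g(n-1)+3n^{11}.\qedhere
\]
\end{proof}

The same construction determines how large the order of the rotation has to be.

\begin{prop}[Order of the Rotation]\label{prop:order}
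For large $n$, every recurrent $n\times n$ matrix is represented by a rotation of order at most $g(n)$, and no smaller bound suffices.
\end{prop}

\begin{proof}
By (L1) we may take $B=g(n)$ in the preceding argument. Since $L\leq g(n)$, the largest multiple of $L$ not exceeding $B$ is admissible. Conversely, if a rotation of order $q$ represents the matrix of a permutation $\sigma$, then $\sigma^q$ is the identity. Take $\sigma$ of order $g(n)$.
\end{proof}

\section{Closed Classes and Lower Bounds}\label{sec:lower}

Definition~\ref{def:rot} allows irrational rotations, which the construction did not use. They are ruled out as soon as the chain has a proper closed set, that is, a nonempty proper set of states $\Gamma$ with $p_{ij}=0$ for $i\in\Gamma$ and $j\notin\Gamma$.

\begin{lem}[Finite Order]\label{lem:order}
If $\Gamma$ is a proper closed set, then in any representation the order of $R$ is finite and at most the number of components of $U=\bigcup_{i\in\Gamma}S_i$.
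\end{lem}

\begin{proof}
We have $RU\subseteq U$, and equality of measures gives $RU=U$. The left endpoints of the components of $U$ form a nonempty finite invariant set, which contains a full orbit.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
This is the argument of \citet{alpern1983}. Let $\sigma$ fix state $n$ and have order $g(n-1)$. In a representation of its matrix, the order of $R$ is at most the number of components of $S_n$. It is also a multiple of the order of $\sigma$.
\end{proof}

Since $g(n-1)=n-1$ for $n=4,5,7$, this bound does not refute Cohen's in those dimensions. A rare transition does.

\begin{prop}[Failure of the Linear Bound]\label{prop:quadratic}
For $n\geq3$, we have $b(n)\geq(n-1)(n-2)$. In particular, $b(n)>n-1$ for every $n\geq4$.
\end{prop}

\begin{proof}
Let $\eps=1/(2b(n))$. Make state $n$ absorbing, and let $i$ move to $i+1$ for $i<n-1$. State $n-1$ moves to $1$ with probability $1-\eps$ and takes a shortcut to $2$ with probability $\eps$. In an optimal representation, $R$ has order $q\leq b(n)$ by Lemma~\ref{lem:order}. The points whose itineraries use the shortcut have measure at most $q\eps\pi_{n-1}<\pi_{n-1}$. Some point of $S_{n-1}$ thus never uses it, so $n-1$ divides $q$. Another itinerary uses it $u\geq1$ times in $q$ steps, so $q=u(n-2)+v(n-1)$ for an integer $v\geq0$. It follows that $n-1$ divides $u$, and $q\geq(n-1)(n-2)$.
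\end{proof}

With the results of \citet{cohen1981} and \citet{haigh1985}, this shows that $n-1$ arcs per cell suffice exactly when $n\leq3$.

\section{Plateaus and the Exact Value}\label{sec:exact}

When $g$ is constant on an interval ending at $n-1$, a permutation of order $g(n-1)$ leaves several states unused. Whether these states can force additional arcs depends on how many there are.

\begin{thm}[Exact Rotational Dimension]\label{thm:exact}
For all sufficiently large $n$,
\[
 b(n)=g(n-1)\quad\Longleftrightarrow\quad g(n-3)<g(n-1).
\]
\end{thm}

If three states are spare, we let the chain circulate slowly among them. Each then needs its own arc in every row, and an orbit visiting all three cannot stay within those arcs. For the converse, suppose that $g(n-3)<g(n-1)$. If three states have holding probability above one half, the construction of Section~\ref{sec:cores} needs height at most $g(n-3)$, which is below $g(n-1)$ by more than any polynomial. Otherwise there are at most two such states. We give the very slow ones adjacent bands and route every cycle through them along the common boundary. The loops at all other states are absorbed into longer walks. Appendices~\ref{app:exact} and~\ref{app:plateaus} prove the two directions.

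\begin{prop}[Polynomial Error]\label{prop:error}
For all sufficiently large $n$, we have $b(n)\geq g(n-6)+n^{1/4}$.
\end{prop}

The proof, in Appendix~\ref{app:plateaus}, uses five slow states connected by passages of widely varying duration. Since $g$ is unbounded, Theorem~\ref{thm:exact} gives $b(n)=g(n-1)$ for infinitely many $n$. By (L3), Proposition~\ref{prop:error} gives $b(n)\geq g(n-1)+n^{1/4}$ for infinitely many $n$. The exponent $11$ in Theorem~\ref{thm:main}, which we have not tried to optimize, therefore cannot be lowered below $1/4$.

\section{Conclusion}\label{sec:conclusion}

The number of arcs per cell needed to represent every recurrent $n$-state matrix by a rotation is asymptotic to Landau's function. Cycles of comparable weight that share a state can trade length with one another, and much lighter cycles can be attached at polynomial cost. The divisibility conditions that remain come from disjoint sets of states. For large $n$, the answer is exactly $g(n-1)$ unless $g(n-3)=g(n-1)$. On those plateaus we determine $b(n)$ only up to a polynomial error, and the best exponent in that error remains open, as do the exact values for small $n\geq4$.

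\appendix
\setcounter{table}{0}
\renewcommand{\thetable}{\thesection.\arabic{table}}

\section{Constructions and Upper Bounds}\label{app:upper}

\subsection{Assembling the Bands}\label{app:assembly}

\begin{proof}[Proof of Proposition~\ref{prop:assembly}]
We build one array for each group and place the arrays side by side. Fix a group with $k$ walks, leader $h$, and period $d$. Sums below run over this group. Put
\[
 A=\frac1N\sum_cw_c|c|,\qquad x_c=\frac{w_c}{A},
\]
so that $\sum_cx_c|c|=N$. The leader has the largest weight and $|h|\geq d$, so $w_hd\leq NA\leq w_hT$. The assumptions on $N$ give
\begin{equation}\label{eq:sizes}
 x_c\geq\frac{\theta N}{T}\geq T+1\quad\text{on the core},
 \qquad
 x_c<\frac{\theta N}{d}\leq K\quad\text{on satellites}.
\end{equation}

\emph{The common part.} Set $y_c=\lfloor x_c\rfloor-T$ on the core and $y_c=0$ on satellites, and let $u=x-y$. By \eqref{eq:sizes}, core walks have $y_c\geq1$ and $T\leq u_c<T+1$, while satellites have $0<u_c<K$. The number
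\[
 H:=\sum_cu_c|c|=N-\sum_cy_c|c|
\]
is a positive integer, is divisible by $d$, and is at most $TK$.

\emph{Rounding.} Since $d$ divides $H$, there are integers $a_c$, of either sign and zero on satellites, with $\sum_ca_c|c|=H$. For $c\neq h$, round $u_c$ randomly to a neighboring point $Z_c$ of the progression $a_c+|h|\Z$, in such a way that $Z_c$ has mean $u_c$ and $|Z_c-u_c|<|h|$. Define
\[
 Z_h:=\frac{1}{|h|}\Big(H-\sum_{c\neq h}Z_c|c|\Big)
     =a_h-\sum_{c\neq h}\frac{Z_c-a_c}{|h|}\,|c|.
\]
The second expression shows that $Z_h$ is an integer. The first shows that it has mean $u_h$ and that $|Z_h-u_h|\leq\sum_{c\neq h}|c|<T$. Since $|h|\leq T$, every core coordinate satisfies $Z_c>u_c-T\geq0$. Every satellite coordinate is nonnegative, because $u_c>0$ and its progression contains zero.

Thus $u$ is an average of nonnegative integer vectors that are positive on the core and lie in the hyperplane $\sum_cz_c|c|=H$ of $\R^k$. By Carath\'eodory's theorem, $u=\sum_z\gamma_zz$ is a convex combination of at most $k$ of them, with all $\gamma_z>0$.

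\emph{The columns.} Fix a state $v$ of the leader. Let $z$ be any nonnegative integer vector that is positive on the core. The directed multigraph with adjacency matrix $\sum_cz_c\Delta_c$ has equal in- and out-degrees. It is connected apart from isolated vertices, because the core is connected and every satellite meets it. By Euler's theorem, some closed walk $\omega_z$ starting at $v$ has $\Delta_{\omega_z}=\sum_cz_c\Delta_c$. This applies to $y$ as well.

For each $z$ in the convex combination, form a column of width $A\gamma_z$ that follows $\omega_y$ and then $\omega_z$. Its length is $(N-H)+H=N$. These columns together carry
\[
 A\sum_c(y_c+u_c)\Delta_c=\sum_cw_c\Delta_c.
\]

\emph{The cost.} The first $N-H$ rows are constant. They contribute $\sum_cy_c\nu_i(c)\leq\varphi_iN$ to the cost of $i$, and they contribute nothing unless the core visits $i$. Since the sets $V_j$ are disjoint, at most one group makes such a contribution. The other $H$ rows contribute at most $kH\leq kTK$. Summing over groups gives the stated bound.
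\end{proof}

\subsection{Passage to Positive Matrices}\label{app:positive}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Let $b'\leq b(n)$ be the largest rotational dimension of a positive $n\times n$ stochastic matrix. Take a recurrent $P$ with positive stationary vector $\pi$. For $k\geq1$, the matrix with entries $(1-1/k)p_{ij}+\pi_j/k$ is positive, and $\pi$ is its unique stationary vector. Represent it with each cell a disjoint union of exactly $b'$ arcs, allowing empty ones.

Along a subsequence, the rotation angles and the left endpoints and lengths of all these arcs converge. The indicators of the arcs, and of their rotated copies, then converge in $L^1$. The indicators of the limiting half-open arcs sum to one almost everywhere, hence everywhere. The limiting cells therefore form a partition with $\lambda(S_i)=\pi_i$ and $\lambda(S_i\cap R^{-1}S_j)=\pi_ip_{ij}$. Thus $r(P)\leq b'$, and $b'=b(n)$.
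\end{proof}

\subsection{Attaining the Lower Bound}\label{app:exact}

\begin{lem}[Size of a Jump]\label{lem:gap}
For large $n$, if $g(n-3)<g(n-1)$, then $g(n-3)+3n^{11}<g(n-1)$.
\end{lem}

\begin{proof}
The least common multiple of $g(n-3)$ and $g(n-1)$ is that of a family with sum at most $2n$, so it is at most $g(2n)$. Their difference is a positive multiple of their greatest common divisor. By (L1), it is therefore at least
\[
 \frac{g(n-3)\,g(n-1)}{g(2n)}=\exp\Big(\big(2-\sqrt2+o(1)\big)\sqrt{n\log n}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:exact}]
Put $G=g(n-1)$, and suppose that $n$ is large and $g(n-3)<G$. Fix a recurrent $P$, its joint law $m$, and the decomposition \eqref{eq:cycles}. By Lemma~\ref{lem:array} and Theorem~\ref{thm:main}, it is enough to find an array carrying $m$ in which every state costs at most $G$. All requirements on the size of $n$ below are independent of $P$. Write
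\[
 e_i=\pi_i-m_{ii},\qquad \rho_i=m_{ii}/e_i\in[0,\infty].
\]
Here $e_i$ is the total weight of the cycles through $i$ other than the loop.

Suppose first that at least three states have $\rho_i>1$. Group \eqref{eq:cycles} with $Q=n^2$, $T=n^3$, and $B=g(n-3)$. If $\rho_i>1$, the loop at $i$ is the heaviest cycle through $i$. If also $i\in V_j$, this loop was not removed before step $j$, because $i$ lies in no earlier core. It therefore belongs to the $j$th core, and $d_j=1$. So the periods exceeding one have sum at most $n-3$, and the least common multiple of the periods is at most $B$. Take its largest multiple $N\leq B$. Proposition~\ref{prop:assembly} bounds every cost by $g(n-3)+3n^{11}$, which is less than $G$ by Lemma~\ref{lem:gap}.

From now on, at most two states have $\rho_i>1$. The intervals $(D,D^5]$ for $D\in\{n,n^5,n^{25}\}$ are disjoint, so one of them contains no $\rho_i$. Fix that $D$, and call $i$ \emph{slow} if $\rho_i>D^5$. There are at most two slow states, and every other state has $\rho_i\leq D$.

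\emph{Absorbing the other loops.} Let $c$ be a cycle of \eqref{eq:cycles} with $|c|\geq2$. For each state $i$ of $c$ with $0<\rho_i\leq D$, form the \emph{padded walk} $c^i$ by inserting $2D|c|+1$ loops at $i$. Give it weight
\[
 \frac{\rho_iw_c}{2D|c|+1}<\frac{w_c}{2|c|},
\]
and deduct these weights from that of $c$. The cycle $c$ keeps more than half its weight, so it remains heavier than each $c^i$. The inserted loops at $i$ have total weight $\rho_ie_i=m_{ii}$.

Let $\C$ consist of the padded walks and the reweighted cycles of length at least two. Together with the loops at slow states, it decomposes $m$. It has at most $Q=n^3$ members, each of length at most $\ell:=3D^2$. Set $T=Q\ell$ and $K=2T(T+1)$. Since $D\leq n^{25}$, the numbers $\ell$, $T$, and $QTK$ are bounded by a fixed polynomial in $n$. Every member of $\C$ visits at least two states, so
\begin{equation}\label{eq:frequency}
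 \nu_i(c)/|c|\leq1-1/\ell\qquad\text{for all $i$ and all $c\in\C$}.
\end{equation}
The members through a slow state $s$ still have total weight $e_s$. Below, $w_c$ denotes the new weights.

\emph{Walks avoiding the slow states.} Let $\C_0$ be the family of these walks, grouped with $B=G$. If a core contains $c^i$, it also contains $c$, which is heavier and visits the same states. Since $|c^i|\equiv1\pmod{|c|}$, that core has period one. Every other core consists of cycles. In both cases $d_j\leq|V_j|$. Let $L$ be the least common multiple of the periods, with $L=1$ if $\C_0$ is empty.

Suppose that there is no slow state and that every period exceeds one. Then $\C_0$ decomposes $m$, all core walks are cycles, and $\varphi_i\leq1/2$. Let $N$ be the largest multiple of $L$ not exceeding $g(n)$. By (L2), $G/2<N\leq3G/2$, so $N$ is admissible in Proposition~\ref{prop:assembly}. Every cost is at most $3G/4+QTK\leq G$, and we are done.

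Otherwise some state lies outside all cores of period greater than one, so $L\leq G$. Let $N$ be the largest multiple of $L$ not exceeding $G$; then $N>G/2$. By Proposition~\ref{prop:assembly} and \eqref{eq:frequency}, the family $\C_0$, if nonempty, is carried by an array of height $N$ with all costs at most
\begin{equation}\label{eq:cost}
 (1-1/\ell)N+QTK.
\end{equation}
Slow states do not appear in this array.

\emph{Walks meeting the slow states.} If there are slow states, assign each $c\in\C\setminus\C_0$ to a slow state that it visits, and start the walk there. For a slow state $s$, put
\[
 A_s=\frac1N\Big(m_{ss}+\sum_{c\text{ assigned to }s}w_c|c|\Big).
\]
Begin with an array of height $N$ in which each slow state $s$ fills a band of width $A_s$. Place one band immediately to the left of $0$, and the other, if present, immediately to the right.

For $c$ assigned to $s$, reserve $z_c=\lceil w_c/A_s\rceil$ blocks of $|c|$ consecutive rows. Since $A_s\geq m_{ss}/N$ and $e_s\leq m_{ss}/D^5$, the total number of rows required is
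\[
 J:=\sum_{c\in\C\setminus\C_0}z_c|c|\leq\frac{2\ell N}{D^5}+T\leq\frac{N}{2\ell}+T\leq N.
\]
Here we used $4\ell^2=36D^4\leq D^5$ and $N>G/2$. We may therefore choose all blocks disjoint. In each block reserved for $c$, take the interval of width $w_c/z_c\leq A_s$ that adjoins $0$ within the band of $s$. Relabel it, row by row, with the successive states of $c$.

The first row of every block is unchanged. Each relabeling thus replaces $|c|$ transitions from $s$ to $s$ by the transitions of $c$. By the choice of $A_s$, the resulting array carries exactly the loops at slow states and the weighted walks of $\C\setminus\C_0$.

In each row, at most one interval has been relabeled, and it adjoins $0$. If its new label is slow, it joins the band of that state. Hence every state occupies at most one interval per row. In this array, slow states cost at most $N$ and other states cost at most $J$.

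Now place the two arrays side by side. A slow state costs at most $N\leq G$. By \eqref{eq:cost}, any other state costs at most
\[
 \Big(1-\frac1{2\ell}\Big)G+QTK+T.
\]
This is at most $G$ for large $n$, by (L1).
\end{proof}

\section{Obstructions on Plateaus}\label{app:lower}

\subsection{Principal Components}

\begin{lem}[Two Neighbors]\label{lem:principal}
Consider a representation of a matrix with a proper closed set $\Gamma$, and let $q$ be the order of $R$. Let $I$ be a set of states outside $\Gamma$ such that $S_s$ contains a full orbit for each $s\in I$.
\begin{enumerate}[label=(\roman*)]
\item For each $s\in I$, one can designate $q$ components of $S_s$ as \emph{principal}, so that every orbit meets principal components of at most two states.
\item If $x$ and $R^\tau x$ lie in cells indexed by $I$, the two components containing them determine $\tau$ modulo $q$.
\end{enumerate}
\end{lem}

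\begin{proof}
Remove one orbit lying in the cells of $\Gamma$. What remains consists of $q$ open intervals, which $R$ permutes cyclically. Call them sectors, and number them modulo $q$ so that $R$ maps sector $k$ onto sector $k+1$. Every component of $S_s$, for $s\in I$, lies within one sector. This proves (ii).

For $s\in I$, choose $x_s$ in sector $0$ with its orbit in $S_s$. The principal components of $S_s$ are those containing the points $R^kx_s$. There is one in each sector. The removed orbit meets none of them. Any other orbit has a unique point $x$ in sector $0$. If $R^kx$ lies in a principal component of $S_s$, then $S_s$ contains the closed interval between $R^kx$ and $R^kx_s$ in sector $k$. The closed interval between $x$ and $x_s$ therefore contains no $x_{s'}$ with $s'\neq s$. At most two states $s$ have this property.
\end{proof}

\subsection{Spare States and Additional Arcs}\label{app:plateaus}

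In this subsection, $\eps=1/(2n\,b(n))$, and each matrix is represented with at most $b(n)$ components per cell. Each has a proper closed set, so Lemma~\ref{lem:order} gives $R$ a finite order $q\leq n\,b(n)$. Suppose that every state in a set $F$ leaves $F$ with probability $\eps$. The points in the cells of $F$ whose itineraries leave $F$ within $q$ steps have measure at most $q\eps\pi(F)<\pi(F)$. Hence \emph{some itinerary stays in $F$ forever}.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:exact}]
We show that $b(n)\geq g(n-3)+1$ for $n\geq4$. On $\Gamma=\{4,\ldots,n\}$, let the chain follow a permutation of order $g(n-3)$. Each state of $I=\{1,2,3\}$ stays put with probability $1-\eps$, and otherwise advances along $1\to2\to3\to1$.

The order $q$ is a multiple of $g(n-3)$. Each of $S_1,S_2,S_3$ contains a full orbit, so Lemma~\ref{lem:principal} applies. Some itinerary moves from $1$ to $2$. Being periodic, it visits all three states. Its orbit must then meet a component of $S_1$, $S_2$, or $S_3$ that is not principal. That cell has at least $q+1$ components.
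\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
By (L1), $N=g(n-6)$ is a product of pairwise coprime prime powers with sum at most $n-6$. For large $n$ there are more than five of them. Let $\ell_1,\ldots,\ell_5$ be the five largest, and let $\ell$ be the least of these. Then $N\leq n^4\lcm(1,\ldots,\ell)$. Chebyshev's estimate $\log\lcm(1,\ldots,\ell)=O(\ell)$ and (L1) give
\begin{equation}\label{eq:ell}
 \ell\geq10\sqrt n\qquad\text{for large }n.
\end{equation}

Take disjoint cycles of states, one for each prime power in $N$. Call the five largest $O_1,\ldots,O_5$, and choose an entry state $o_s\in O_s$. Take five further states, labeled $s\in I=\Z/5\Z$. Make all remaining states absorbing; there is at least one, which we use as $\Gamma$. State $s$ stays put with probability $1-\eps$ and otherwise moves to $o_s$. A state of $O_s$ advances along its cycle with probability $1-\eps$ and otherwise moves to $s+1$. On the other cycles the motion is deterministic.

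Each cycle, and each state of $I$, contains a full itinerary. Hence $N$ divides $q$, and Lemma~\ref{lem:principal} applies. For $s\in I$, the cell $S_s$ has at most $b(n)-q\leq E:=b(n)-N$ components that are not principal.

The ten sets $\{s\}$ and $O_s$ are arranged in a ring, and each sends the fraction $\eps$ of its mass to the next. By stationarity they have a common mass $a>0$. Within $O_s$, the state $k$ steps after $o_s$ has mass $(1-\eps)^k\pi_{o_s}\geq\pi_{o_s}/2$, for $0\leq k<\ell_s$. Therefore
\begin{equation}\label{eq:mass}
 \pi_v\leq2a/\ell\qquad\text{for all }v\in O_s.
\end{equation}

Let $Y_s=S_s\cap R^{-1}S_{o_s}$, a set of measure $\eps a$. For $x\in Y_s$, let $\tau(x)$ be the first time at which the itinerary reaches $s+1$. This time is finite by periodicity. Call $x$ \emph{exposed} if neither $x$ nor $R^{\tau(x)}x$ lies in a principal component.

An orbit goes around the ring a whole number of times, so it has equally many points in each $Y_s$. It meets principal components of at most two of the five states, and the remaining states include a consecutive pair $s,s+1$. All its points in that $Y_s$ are exposed. Every orbit thus has at least as many exposed points as points of $Y_1$. Integrating over orbits shows that the exposed points have measure at least $\eps a$.

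On the other hand, Lemma~\ref{lem:principal}(ii) shows that $\tau$ takes at most $E^2$ values modulo $q$ on the exposed points of $Y_s$. It therefore takes at most $E^2$ values modulo $\ell_s$. Each such value determines the state $v\in O_s$ from which the itinerary exits. The map $x\mapsto R^{\tau(x)-1}x$ on $Y_s$ is a piecewise rotation. It is injective, because $x$ is recovered by going back to the last visit to $S_s$. It sends the points with exit state $v$ into $S_v\cap R^{-1}S_{s+1}$, which has measure at most $2\eps a/\ell$ by \eqref{eq:mass}. Summing over the five states gives
\[
 \eps a\leq5E^2\cdot\frac{2\eps a}{\ell}.
\]
By \eqref{eq:ell}, $E\geq\sqrt{\ell/10}\geq n^{1/4}$.
\end{proof}

\subsection{Comparison with Earlier Bounds}

Table~\ref{tab:bounds} sets the results beside those previously available. The cycle decomposition, the use of a rational rotation whose orbits follow closed walks, and the permutation lower bound are taken from \citet{alpern1983}. The grouping into cores, the confinement of corrections to a short window, and the analysis of slow states are what we add.

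\begin{table}[ht]
\centering
\small
\caption{Earlier and present results on rotational representations.}
\label{tab:bounds}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.18\textwidth}>{\raggedright\arraybackslash}p{.34\textwidth}>{\raggedright\arraybackslash}p{.40\textwidth}@{}}
\toprule
Question & Earlier result & Present result\\
\midrule
Upper bound & $\exp(\beta n)$ \citep{alpern1983}. & $g(n-1)+3n^{11}$ (Theorem~\ref{thm:main}).\\[3pt]
Lower bound & $\exp(\alpha\sqrt n)$, by an argument that yields $g(n-1)$ \citep{alpern1983}. & At least $g(n-1)+n^{1/4}$ infinitely often (Proposition~\ref{prop:error}).\\[3pt]
Exact values & $b(2)=1$ \citep{cohen1981} and $b(3)=2$ \citep{haigh1985}. & For large $n$, equal to $g(n-1)$ exactly when $g(n-3)<g(n-1)$ (Theorem~\ref{thm:exact}).\\[3pt]
Cohen's bound $n-1$ & False for large $n$ \citep{alpern1983}. & False for every $n\geq4$ (Proposition~\ref{prop:quadratic}).\\[3pt]
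Order of the rotation & A common multiple of $1,\ldots,n$ \citep{alpern1983}. & At most $g(n)$ for large $n$, which is optimal (Proposition~\ref{prop:order}).\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
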